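# Minimal reduction of the discontinuities of banana integrals at all loop orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many parameterized discontinuities of banana integrals (p-DOBIs) are independent at every loop order $L$ in two dimensions. For polynomial numerators and distinct masses the number is $2^{L+1}-F_{L+3}$, where $F_n$ is the Fibonacci sequence. We also treat coincident masses, and give an explicit basis and a reduction formula. When negative indices are allowed, we obtain the sharp bound $1,4,15,54,193,\dots$. Finally, we prove the hypothesis of Chen, Yang and Chen that divergent boundary terms may be discarded, provided that the iterated integral is reduced as a whole. A reduction performed one loop at a time can miss a threshold term, which we compute.

***Introduction.*** — Massive banana integrals are the simplest Feynman integrals that lead beyond multiple polylogarithms. Their discontinuities follow from inserting the one-loop dispersion relation (DR) into itself, which produces iterated integrals of Källén functions [1,2]. At two loops these are elliptic, and all polynomial numerators reduce to three integrals.

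Chen, Yang and Chen [3] asked whether such a reduction persists at higher loops. They introduced the p-DOBIs and reduced a class of three-loop ones to eight integrals for four masses, and to five for equal masses. They also derived a generalized dispersion relation (GDR) for raised propagators. From a few examples they conjectured that it can be bypassed by discarding divergent boundary terms.

Several related spaces have been counted at all loops. In generic dimension the banana has $2^{L+1}-1$ master integrals, of which $2^{L+1}-L-2$ lie in the top sector [4,5]. The corresponding $D$-module was recently shown to have rank $2^{L+1}-1$ [6]. Lee and Pomeransky gave all-loop differential systems and discussed equal masses and $D=2$ [7]. The two-dimensional scalar period has a Picard–Fuchs operator of order $1,2,6,12,29,58$ through six loops [8]. None of these is the number of independent p-DOBIs, which to our knowledge has not been determined beyond three loops.

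In this letter we find that number for all $L$. The first values are as follows, with $k_i$ the indices of the p-DOBIs.

| $L$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $k_i\ge0$, distinct masses | 1 | 3 | 8 | 19 | 43 | 94 |
| $k_i\ge0$, equal masses | 1 | 2 | 3 | 4 | 5 | 6 |
| $k_i\in\mathbb Z$, generic parameters | 1 | 4 | 15 | 54 | 193 | 688 |

In particular, the eight integrals of Ref. [3] cannot be reduced further, while the five equal-mass ones reduce to three. We also settle the hypothesis about boundary terms.

We use the position-space description of bananas by products of Bessel functions [7,9,10]. The idea that Jordan blocks at the origin control dimensions is borrowed from the theory of Bessel moments [11]. The new step is to identify the subspace of pole coefficients that the p-DOBIs generate.

***The banana as a product of Bessel functions.*** — We work in $D=2$ with positive masses $m_0,\dots,m_L$. Put $M_i=m_0+\dots+m_i$, $s_0=m_0^2$, $s_L=s$ and $\lambda_i=\lambda(s_i,s_{i-1},m_i^2)$, where $\lambda$ is the Källén function. For $s>M_L^2$ the p-DOBIs are

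$$
\mathcal I^{\mathbf a}_{\mathbf k}(s)=\int_\Sigma\ \prod_{i=1}^{L-1}ds_i\,(s_i-a_i)^{k_i}\prod_{i=1}^{L}\lambda_i^{-1/2},\tag{1}
$$

with $k_i\in\mathbb Z$ and $a_i\in\mathbb C\setminus[M_i^2,\infty)$. The region $\Sigma$ is defined by $w_i\equiv\sqrt{s_i}-\sqrt{s_{i-1}}-m_i\ge0$. It is a simplex, since $\sum_i w_i=W\equiv\sqrt s-M_L$. Each $\lambda_i$ has a simple zero on one facet and no other zero on $\Sigma$:

$$
\lambda_i=w_i(w_i+2m_i)(w_i+2\sqrt{s_{i-1}})(w_i+2\sqrt{s_{i-1}}+2m_i).\tag{2}
$$

Let $B_{\mathbf n}$ be the banana integral with propagator powers $n_j\ge1$, normalized as in Ref. [3]. Its discontinuity $\rho_{\mathbf n}=\pi^{-1}\operatorname{Im}B_{\mathbf n}$ is the distribution

$$
\rho_{\mathbf n}=(-1)^{L-1}2^L\,\mathcal D_{\mathbf n}\,\mathcal I_{\mathbf 0},\qquad
\mathcal D_{\mathbf n}=\prod_{j=0}^L\frac{\partial_{m_j^2}^{\,n_j-1}}{(n_j-1)!}.\tag{3}
$$

For unit powers this is the iterated DR [1,3]. The general case follows by differentiating the propagators.

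By a *density* we mean a tempered distribution in $s$ that is supported on $[M^2,\infty)$, with $M>0$, and is smooth above the threshold $M^2$. A distribution supported at threshold is killed by a power of $s-M^2$. Hence the rank of a $\mathbb C[s]$-module of densities equals the dimension over $\mathbb C(s)$ of its span above threshold.

Adding a line of mass $m$ is the operation

$$
(T_mf)(s)=\int ds'\,f(s')\,\lambda(s,s',m^2)_+^{-1/2},
$$

where the subscript restricts to $\sqrt s\ge\sqrt{s'}+m$. Eq. (1) arises from $\delta(s-m_0^2)$ by alternating the $T_{m_i}$ with multiplications by $(s-a_i)^{k_i}$.

The position-space form of a density is $\hat f(u)=\int ds\,f(s)K_0(2\sqrt{us})$. The map $f\mapsto\hat f$ is injective. Indeed, $K_0(2\sqrt{us})=\int_{\sqrt s}^\infty d\tau\,e^{-2\tau\sqrt u}(\tau^2-s)^{-1/2}$, so it is an Abel transform followed by a Laplace transform. Put

$$
\theta=u\partial_u,\qquad\Delta=u^{-1}\theta^2,\qquad G_j=K_0(2m_j\sqrt u).
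$$

Bessel's equation $\theta^2G_j=m_j^2uG_j$ and the spectral representation of the bubble give the dictionary

$$
s\leftrightarrow\Delta,\qquad\partial_s\,s\leftrightarrow-\theta,\qquad\partial_s\,s\,\partial_s\leftrightarrow u,\qquad T_{m_j}\leftrightarrow G_j.\tag{4}
$$

From now on we identify $f$ with $\hat f$. We write $U$ for the algebra generated by $u$, $\theta$ and $\Delta$.

A *Bessel module* $\mathcal B$ will be a $\theta$-stable module of functions, free of finite rank over $\mathbb C[u,u^{-1}]$, with two properties.

- **(a)** Its basis elements have degrees such that, with $\deg u=2$, the operator $\theta$ raises the degree by at most one. Then $\Delta$ does not raise the degree.
- **(b)** Over formal Laurent series it is isomorphic to $E((u))$ with $\theta=u\partial_u+N$. Here $E$ is a finite-dimensional vector space and $N$ is nilpotent.

Poles and coefficients in $u$ always refer to the expansion in (b).

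The basic example is the module $\mathcal B_L$ spanned by

$$
e_S=\prod_{j\in S}\theta G_j\prod_{j\notin S}G_j,\qquad S\subset\{0,\dots,L\}.
$$

We need Kolchin's theorem [12]: for distinct nonzero $\mu_1,\dots,\mu_C\in\mathbb C$, the joint differential Galois group over $\mathbb C(u)$ of the equations $\theta^2g=\mu_cug$ is $SL_2^C$. By the Galois correspondence [13], this has two consequences.

- The $e_S$ are linearly independent over $\mathbb C(u)$, except that subsets related by a permutation of equal-mass lines give the same function.
- The differential module $\mathbb C(u)\mathcal B_L$ is irreducible, because it corresponds to a tensor product of symmetric powers, one for each $SL_2$.

Property (a) holds with $\deg e_S=|S|$. For (b), define

$$
A_L=\mathbb C[y_0,\dots,y_L]/(y_0^2,\dots,y_L^2),\qquad t_i=y_0+\dots+y_i,\qquad y_S=\prod_{j\in S}y_j.
$$

Let $\pi:A_L\to E_L$ be the linear quotient that identifies monomials related by a permutation of equal-mass lines. The Frobenius series

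$$
\Phi_j=\sum_{k\ge0}\frac{(m_j^2u)^k}{[(1+y_j)_k]^2}
$$

obeys $(u\partial_u+y_j)^2\Phi_j=m_j^2u\Phi_j$. We replace $G_j$ by $\Phi_j$ and $\theta G_j$ by $(u\partial_u+y_j)\Phi_j$, and apply $\pi$. This sends $e_S$ to $\pi(y_S)+O(u)$. It gives (b), with $N$ induced by multiplication by $t_L$.

***Identities between p-DOBIs.*** — The reduction rests on four facts. In this section $X$ is a $\mathbb C[s]$-module of densities with a common threshold, contained in a Bessel module $\mathcal B$.

**(A)** *The $\mathbb C(s)$-span of $T_mX$ is closed under $\partial_s$.*

Any $f\in X$ satisfies a linear differential equation in $u$. By Eq. (4), $\mathcal Lf=0$ for an operator $\mathcal L=\sum_{j\le d}c_j(s')\partial_{s'}^j$ with polynomial coefficients. This operator is nonzero, because the $u^i\theta^j$ have distinct leading terms $\pm s^{i+j}\partial_s^{2i+j}$. We take $c_d\neq0$.

Fix $s$ above the new threshold and write $\lambda=\lambda(s,s',m^2)$. For a polynomial $q(s')$, put

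$$
[q]_\nu=\int ds'\,f\,q\,\lambda_+^{-\nu-1/2}.
$$

This is a well-defined pairing of distributions, since the two factors are singular at different points and their supports meet in a compact set. The adjoint operator gives

$$
\mathcal L^*\big(q\lambda^{d-\nu-1/2}\big)=\lambda^{-\nu-1/2}\big\{\kappa\,q\,c_d\,(\partial_{s'}\lambda)^d+\lambda\cdot\text{polynomial}\big\},\tag{5}
$$

where $\kappa=\pm\prod_{j=1}^d(j-\nu-\tfrac12)\neq0$. This expression pairs to zero with $f$.

The roots $(\sqrt s\pm m)^2$ of $\lambda$ are simple and depend on $s$. So $c_d\,\partial_{s'}\lambda$ is invertible modulo $\lambda$ in $\mathbb C(s)[s']$, and Eq. (5) reduces every $[q]_1$ to integrals $[\tilde q]_0$. Since $\partial_s[q]_0=-\frac12[q\,\partial_s\lambda]_1$ and $[q]_0=T_m(qf)$, fact (A) follows.

Next, for $p\ge1$, let $P_p(X)\subset E$ consist of the coefficients of $u^{-p}$ in the elements of $X$ whose pole order is at most $p$.

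**(B)** *For all large $p$, $\operatorname{rank}X=\dim P_p(X)$. This holds for any $\mathbb C[\Delta]$-submodule of $\mathcal B$.*

We have

$$
\Delta(u^{-p}v)=u^{-p-1}(N-p)^2v,\tag{6}
$$

and $N-p$ is invertible for $p\ge1$. So $\dim P_p$ is nondecreasing, and equals a constant $r$ for $p\ge p_0$. Choose $b_1,\dots,b_r\in X$ of pole order $p_0$ with independent leading coefficients. The leading coefficients of the $\Delta^kb_j$ then form a basis of $P_{p_0+k}$. Looking at the highest pole shows that the $b_j$ are independent over $\mathbb C[\Delta]$.

Now let $f\in X$. Subtracting multiples of the $\Delta^kb_j$ lowers the pole order of each $\Delta^nf$ to at most $p_0$. By (a), the remainders have degree bounded independently of $n$. They therefore lie in a finite-dimensional space and satisfy a linear relation. Hence a nonzero polynomial in $\Delta$ maps $f$ into $\sum_j\mathbb C[\Delta]b_j$, which proves (B).

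We call $X$ *full* in $\mathcal B$ if its $\mathbb C(s)$-span is closed under $\partial_s$, and its elements and their $\theta$-derivatives span $\mathbb C(u)\mathcal B$. Let $P(X)$ be the span of all coefficients of negative powers of $u$ in elements of $UX$.

**(C)** *If $X$ is full, then $P(X)$ is $N$-invariant, contains $N^2E$, and equals $P_p(X)$ for large $p$. In particular, $\operatorname{rank}X=\dim P(X)$.*

A polynomial in $\theta$ acts on $u^kE$ as the same polynomial in $k+N$. By the Chinese remainder theorem, we can choose one that removes the terms of a given element that are more singular than $u^{-p}$, and keeps the $u^{-p}$ term. So every polar coefficient of $UX$ lies in some $P_p(UX)$.

Applying $\theta$ shows that these spaces are $N$-invariant. Applying $u$ and $\Delta$ shows that they do not depend on $p$. Thus they all equal $P(X)$. Closure under $\partial_s$ implies that $X$ and $UX$ have the same rank, so (B) gives $P_p(X)=P(X)$ for large $p$.

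Finally, $UX$ contains a basis of $E((u))$ over $\mathbb C((u))$. For large $j$, every $u^jv$ with $v\in E$ is a combination of this basis with power-series coefficients. Truncating these coefficients gives an element $u^jv+O(u^{j+1})$ of $UX$. Applying $\Delta^{j+1}$ produces the residue $N^2(N+1)^2\cdots(N+j)^2v$. Hence $N^2E\subset P(X)$.

Now add a line, with Bessel function $G$ and nilpotent variable $y$. Suppose that $\mathcal B^+=G\mathcal B+(\theta G)\mathcal B$ is a Bessel module, expanded by $G\to\Phi$ as above. Its space $E^+$ is then a quotient of $E\oplus yE$, with $N^+=N+y$.

**(D)** *If $X$ is full in $\mathcal B$ and $X^+=\mathbb C[s]T_mX$ is full in $\mathcal B^+$, then inside $E^+$*

$$
P(X^+)=P(X)+yP(X)+(N+y)^2E^+.\tag{7}
$$

By Eq. (6), including the case $p=0$, the elements whose polar coefficients lie in the right side form a $U$-module. This module contains $GX$, which proves one inclusion.

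Conversely, by (C), any $v\in P(X)$ is the leading coefficient of some $f\in X$. It is then also the leading coefficient of $Gf$. Since $P(X^+)$ is $N^+$-invariant, it contains $yv=N^+v-Nv$. The last term of Eq. (7) is supplied by (C).

***Fundamental p-DOBIs at all loops.*** — Let $\mathcal V_L$ be the $\mathbb C(s)$-span of the p-DOBIs with all $k_i\ge0$. It does not depend on $\mathbf a$. It is spanned by $X_L$, where

$$
X_0=\mathbb C\,\delta(s-m_0^2),\qquad X_L=\mathbb C[s]\,T_{m_L}X_{L-1}.
$$

Each $X_L$ is full in $\mathcal B_L$, by (A) and irreducibility. Moreover $P(X_0)=0$, because $UX_0=\mathbb C[u]G_0+\mathbb C[u]\theta G_0$. Iterating Eq. (7) gives our main result. *For all $L\ge1$ and all positive masses, $\mathcal V_L$ is closed under $\partial_s$, and*

$$
\dim\mathcal V_L=\dim\pi(J_L),\qquad J_L=(t_1^2,\dots,t_L^2)\subset A_L.\tag{8}
$$

The space $\mathcal V_L$ contains more than its definition suggests. Let $\mathcal N_L$ be the $U$-module of elements of $\mathcal B_L$ whose polar coefficients lie in $\pi(J_L)$. By (B) it has the same rank as $X_L$, so every density in it belongs to $\mathcal V_L$ above threshold.

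Multiplication by $G_L$ or $\theta G_L$ maps $\mathcal N_{L-1}$ into $\mathcal N_L$. Since $m_j^2\partial_{m_j^2}G_j=\theta G_j$, every mass derivative of $G_j$ is a $\mathbb C[u]$-combination of $G_j$ and $\theta G_j$. Thus *$\mathcal V_L$ contains all mass derivatives of the p-DOBIs with $k_i\geq0$. In particular, every $\rho_{\mathbf n}$ is a rational combination of convergent p-DOBIs above threshold.*

Also, $\partial_ss\partial_s$ raises the order of the singularity of $\lambda_1^{-1/2}$ at both roots of $\lambda_1$. No cancellation occurs, because the exponents are half-integers. Hence $\mathbb C[s,\lambda_1^{-1}]\lambda_{1,+}^{-1/2}\subset\mathcal N_1$. So $\mathcal V_L$ also contains the p-DOBIs with $a_1=(m_0-m_1)^2$, any $k_1\in\mathbb Z$, and the other indices nonnegative. The three-loop class reduced in Ref. [3] therefore spans exactly $\mathcal V_3$.

We now evaluate Eq. (8) when lines of equal mass are adjacent, which can always be arranged by ordering the lines. Let the blocks of equal masses have sizes $\ell_1,\dots,\ell_C$, and let $c(j)$ be the block of line $j$. The vector $\pi(y_S)$ depends only on the numbers $\mathbf d(S)$ of elements of $S$ in each block, and $\dim E_L=\prod_c(\ell_c+1)$.

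Call $\mathbf d$ *admissible* if it comes from a set $S$ containing two consecutive integers. The other vectors are the strings of zeros and ones with no two adjacent ones. There are $F_{C+2}$ of these, with $F_1=F_2=1$.

For each admissible $\mathbf d$, choose one such $S$. Let $i$ be the least index with $i-1,i\in S$, put $S'=S\setminus\{i-1,i\}$, and define

$$
b_S=\prod_{j\in S'}\big(m_j^2\partial_{m_j^2}\big)\int_\Sigma ds_1\cdots ds_{L-1}\,\frac{s_i}{\sqrt{\lambda_1\cdots\lambda_L}}.\tag{9}
$$

The derivatives are taken before any masses are set equal. In position space, $b_S$ has a simple pole with residue $\pi(t_i^2y_{S'})\in\pi(J_L)$. Give $\pi(y_S)$ the weight $\sum_{j\in S}c(j)$. The residue is then a positive multiple of $\pi(y_S)$ plus terms of lower weight. So the residues are independent, and the number of admissible vectors is a lower bound for $\dim\pi(J_L)$.

For the upper bound, consider polynomials $v(z_0,\dots,z_L)$ that are affine in each variable and symmetric within blocks. They are the linear functionals on $E_L$, with $y_j$ dual to $\partial_{z_j}$. Let $\bar z_c$ be the average of the variables in block $c$, and let $\bar z_{C+1}=0$. For each $I\subset\{1,\dots,C\}$ without consecutive elements, take

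$$
v_I=\prod_{c\in I}(\bar z_c-\bar z_{c+1}).
$$

A common shift of $z_0,\dots,z_i$ changes only the differences labelled by $c(i)-1$ and $c(i)$. At most one of these occurs in $v_I$, so $(\partial_{z_0}+\dots+\partial_{z_i})^2v_I=0$. We obtain $F_{C+2}$ independent functionals that vanish on $\pi(J_L)$.

The two bounds agree. Therefore *the $b_S$ form a basis of $\mathcal V_L$, and*

$$
\dim\mathcal V_L=\prod_{c=1}^C(\ell_c+1)-F_{C+2}.\tag{10}
$$

This equals $2^{L+1}-F_{L+3}$ for distinct masses and $L$ for equal masses. No genericity is needed, so vanishing pseudo-thresholds are allowed.

The reduction to this basis is finite linear algebra. Fix $d\ge L$, and let $\vec e$ list the distinct functions $u^ke_S$ with $k\ge0$ and $2k+|S|\le d$. The entries of $\Delta\vec e$ have at most simple poles, with residues in $N^2E_L\subset\pi(J_L)$. Hence $\Delta\vec e=\mathsf H\vec e+\mathsf C\vec b$ with constant matrices $\mathsf H$ and $\mathsf C$, which are read off from Bessel's equation. Thus

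$$
\vec e=(s-\mathsf H)^{-1}\mathsf C\,\vec b.\tag{11}
$$

Any element of $\mathcal N_L$ of degree at most $d$ is first stripped of its poles by subtracting multiples of the $\Delta^kb_S$. The remainder is reduced by Eq. (11).

At three loops, Eq. (10) gives $8,7,6,5,3$ for the block sizes $(1,1,1,1)$, $(2,1,1)$, $(2,2)$, $(3,1)$, $(4)$. So the five unit-mass integrals of Ref. [3] obey two further relations. One of them follows from $6G^2\Delta(G^2)=(\Delta+8)G^4$ and reads

$$
\mathcal I^{0,1}_{1,0}=\frac{s+8}{6}\,\mathcal I^{0,1}_{0,0}.
$$

***p-DOBIs with negative indices.*** — Let $\mathcal W_L$ be the span of Eq. (1) over all $\mathbf k\in\mathbb Z^{L-1}$. It is spanned by $Y_L$, where

$$
Y_0'=Y_0=X_0,\qquad Y_{i+1}=\mathbb C[s]\,T_{m_{i+1}}Y_i',\qquad Y_i'=Y_i[(s-a_i)^{-1}]\quad(i\geq1).
$$

We first take distinct masses and generic parameters. This means that each $a_i$ avoids a countable set depending on the masses and the earlier parameters. That set includes $0$, all $m_j^2$ and the earlier $a_j$.

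Assume inductively that $Y_i$ has rank $r$ and is full in a Bessel module $\mathcal B$. Assume also that $\mathcal B$ is an iterated extension of tensor products of Bessel equations whose parameters are among those already used. Write $P=P(Y_i)$. By (C), $N^2=0$ on $E/P$. Let $\alpha$ and $\beta$ be the numbers of its Jordan blocks of size two and one. Initially $(r,\alpha,\beta)=(0,1,0)$.

*Division by $s-a$.* Put $a=a_i$ and $Z=UY_i$, and choose a $\mathbb C(s)$-basis $b_1,\dots,b_r$ in $Y_i$. Since $Z$ has countable dimension, for generic $a$ all its elements have coefficients regular at $a$ in this basis.

Conversely, an element $f$ of the $U$-module $Z[(s-a)^{-1}]$ with regular coefficients lies in $Z$. Indeed, both $(s-a)^kf$ and $q(s)f$ lie in $Z$, for some $k$ and some polynomial $q$ with $q(a)\neq0$.

Put $g_j=b_j/(s-a)$. As $a\ne0$, the most singular terms of $u^kg_j$ and $u^k\theta g_j$ at $s=a$ are nonzero multiples of $b_j(s-a)^{-2k-1}$ and $b_j(s-a)^{-2k-2}$. It follows that

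$$
Z[(s-a)^{-1}]=Z\oplus\bigoplus_{j=1}^r\big(\mathbb C[u]g_j\oplus\mathbb C[u]\theta g_j\big),\qquad\theta^2g_j=u(ag_j+b_j).
$$

Adjoining the $g_j$ and $\theta g_j$ to $\mathcal B$ therefore gives a free module $\mathcal B'$, which extends $r$ Bessel equations by $\mathcal B$. It satisfies (a) with $\deg g_j=\deg b_j$ and $\deg\theta g_j=\deg b_j+1$. It satisfies (b) because regular singularities with unipotent monodromy are preserved under extensions [13]. The quotient $E'/E$ consists of $r$ Jordan blocks of size two.

The module $Y_i'$ is full in $\mathcal B'$ and still has rank $r$, so $P(Y_i')=P$. By (C), $E'/P$ is a module over $\mathbb C[N]/(N^2)$. Its quotient $E'/E$ is free and so splits off. Thus $\alpha$ becomes $\alpha'=\alpha+r$, and $\beta$ is unchanged.

*Adding a line.* Let $V$ be the rank-two differential module of $G_{i+1}$. The Galois group of $\mathcal B'\oplus V$ contains $1\times SL_2$. To see this, consider its elements that act trivially on the successive quotients of $\mathcal B'$. By Kolchin's theorem they map onto the $SL_2$ of $V$. They act unipotently on $\mathcal B'$, and $SL_2$ has no nontrivial unipotent quotient. So those acting trivially on all of $\mathcal B'$ still map onto $SL_2$.

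Hence every differential submodule of $\mathcal B'\otimes V$ over $\mathbb C(u)$ has the form $\mathcal B''\otimes V$. Applied to the kernel of multiplication, this shows that $\mathcal B'\otimes V$ embeds in functions. It also shows that $G_{i+1}Y_i'$ generates the whole module. Together with (A), this makes $Y_{i+1}$ full in $\mathcal B'\otimes V$.

By Eq. (7), the new quotient $E/P$ is $(E'/P)\otimes\mathbb C[y]/(y^2)$ modulo $(N+y)^2$. A block of size one becomes a block of size two. A block of size two becomes blocks of sizes three and one, and the first of these is cut to size two. The new block numbers are $\alpha'+\beta$ and $\alpha'$. The new rank is

$$
2(r+2\alpha'+\beta)-2(\alpha'+\beta)-\alpha'=2r+\alpha'.
$$

Altogether,

$$
(r,\alpha,\beta)\ \longmapsto\ (3r+\alpha,\ r+\alpha+\beta,\ r+\alpha).
$$

This map conserves $\alpha+\beta-r=1$, so the new $\alpha$ equals $2r+1$. The generic dimension $R_L$ therefore obeys

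$$
R_{L+1}=3R_L+2R_{L-1}+1,\qquad R_0=0,\quad R_1=1.\tag{12}
$$

Special parameters cannot increase the dimension. Take any $R_L+1$ p-DOBIs. They are real analytic in $W>0$ and in $(\mathbf m,\mathbf a)$, which ranges over a connected open set. A relation with polynomial coefficients of degree at most $d$ exists exactly when the Gram determinant of the functions $s^j\mathcal I$, with $j\le d$, vanishes on $1\le W\le2$.

By the generic case and Fubini's theorem, the zero sets of these countably many determinants together have full measure. One of them has positive measure, so that real-analytic determinant vanishes identically. We conclude that *$\dim\mathcal W_L\le R_L$ for all positive masses and all allowed $a_i$, with equality for distinct masses and generic $a_i$.*

***Proof of the hypothesis about GDR and p-DOBIs.*** — Iterating the ordinary DR with raised propagators gives the formal integral over $\Sigma$ of

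$$
\omega_{\mathbf n}=(-1)^{L-1}2^L\,\mathcal D_{\mathbf n}\prod_{i=1}^L\lambda_i^{-1/2},
$$

which usually diverges. The hypothesis of Ref. [3] is that $\rho_{\mathbf n}$ is obtained by reducing this integral to convergent ones through total derivatives and discarding the boundary terms.

Fix $s>M_L^2$. Call an integrand *allowed* if it has the form $Q\prod_i\lambda_i^{-\nu_i-1/2}$, with integers $\nu_i$ and a rational function $Q$ regular on the closed simplex. This covers Eq. (1) and $\omega_{\mathbf n}$. It also covers the divergent two-loop p-DOBIs of Ref. [3], because $(s_1-M_1^2)^{-1}=[s_1-(m_0-m_1)^2]/\lambda_1$.

For an allowed $\omega$, consider $\int_\Sigma\omega\prod_i\lambda_i^{\xi_i}$ with large $\operatorname{Re}\xi_i$. By Eq. (2), near any point of $\Sigma$ the vanishing $w_i$ are independent coordinates, and the remaining factors are analytic. The distribution $w_+^\gamma$ is holomorphic in $\gamma$ away from the negative integers [14]. Since our exponents are half-integers at $\xi=0$, the integral continues holomorphically to that point. After rescaling $\Sigma$ to a fixed simplex, it is also analytic in $s$ and the masses.

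Denote the value at $\xi=0$ by $\operatorname{Pf}\int\omega$. This is Hadamard's finite part, and it equals $\int\omega$ when $\omega$ is integrable.

For large $\operatorname{Re}\xi_i$ there are no boundary terms. For any allowed $\eta$ we therefore have

$$
\int_\Sigma(\partial_{s_j}\eta)\prod_i\lambda_i^{\xi_i}=-\sum_k\xi_k\int_\Sigma\eta\,\frac{\partial_{s_j}\lambda_k}{\lambda_k}\prod_i\lambda_i^{\xi_i}.
$$

The integrands multiplying $\xi_k$ are again allowed, so the right side vanishes at $\xi=0$. Thus $\operatorname{Pf}\int\partial_{s_j}\eta=0$. The same argument shows that $\operatorname{Pf}\int$ commutes with mass derivatives. By Eq. (3),

$$
\rho_{\mathbf n}(s)=\operatorname{Pf}\int_\Sigma\omega_{\mathbf n}\qquad(s>M_L^2).\tag{13}
$$

This proves the hypothesis in the following form, for all loop orders, masses and powers. *If $\omega_{\mathbf n}=\omega+\sum_j\partial_{s_j}\eta_j$, where $\omega$ and the $\eta_j$ are allowed and $\omega$ is integrable, then $\rho_{\mathbf n}=\int_\Sigma\omega$ above threshold.*

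The restriction to allowed integrands matters. Near threshold, $\lambda_i\simeq8m_iM_{i-1}M_iw_i$ and $ds_i\simeq2M_i\,dw_i$. Dirichlet's integral over the simplex then gives

$$
\mathcal I_{\mathbf 0}=\frac{W_+^{L/2-1}}{\Gamma(L/2)}\,h(W,\mathbf m),\qquad
h(0,\mathbf m)=\frac{(\pi/2)^{L/2}}{2\sqrt{M_L\,m_0\cdots m_L}},\tag{14}
$$

with $h$ analytic near $W=0$. Each mass derivative lowers the leading power of $W$ by one, since $\partial_{m_j^2}W=-1/(2m_j)$. Also, $W_+^{\gamma-1}/\Gamma(\gamma)$ equals $\delta^{(k)}(W)$ at $\gamma=-k$ [14]. Hence *$\rho_{\mathbf n}$ contains delta functions at threshold exactly when $L$ is even and $\sum_j(n_j-1)\ge L/2$.*

These terms are invisible above threshold, but they contribute at the next loop. For unit masses, Eqs. (3) and (14) give $\rho_{111}(9^+)=-\pi/\sqrt3$ and

$$
\rho_{211}=\Theta(s-9)\,\rho^{\rm reg}_{211}(s)+\sqrt3\,\pi\,\delta(s-9).
$$

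Here $\rho_{211}^{\rm reg}$ is the finite function obtained in Ref. [3] for $s>9$. Applying $-2T_1$ yields

$$
\rho_{2111}(s)=-2\int_9^{(\sqrt s-1)^2}\frac{ds_2\,\rho_{211}^{\rm reg}(s_2)}{\sqrt{\lambda(s,s_2,1)}}-\frac{2\sqrt3\,\pi}{\sqrt{(s-4)(s-16)}}.\tag{15}
$$

If one reduces the inner integral first and inserts the resulting function into the next loop, one finds only the first term. That answer is finite but wrong, and it misses the leading threshold singularity. The cause is that the inner reduction divides by $s_2-9$. This factor vanishes at a corner of $\Sigma$, so the division leaves the class of allowed integrands.

***Summary.*** — We have extended the three-loop reduction of p-DOBIs to all loop orders and made it minimal. For polynomial numerators, Eq. (8) gives the exact dimension for any positive masses. When equal masses are adjacent, Eqs. (9)–(11) give a basis, a closed count and the reduction coefficients. The discontinuity of every banana with raised propagators lies in this space. For arbitrary integer indices, Eq. (12) gives a sharp bound.

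Divergent boundary terms may be discarded when the iterated integral is reduced as a whole. In a loop-by-loop reduction, the threshold delta functions must be carried along.

All results concern order $\epsilon^0$ in $D=2-2\epsilon$. We have not treated higher orders in $\epsilon$, or found the exact dimension of $\mathcal W_L$ at special values of the $a_i$.
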